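\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\ssd}{\operatorname{ssd}}
\newcommand{\gssd}{\operatorname{gssd}}
\newcommand{\X}{\mathscr X}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}

\title{A short proof of the index bound over semiglobal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Mathematics Subject Classification} (2020): 12G05, 14H25 (primary);
14F20 (secondary).\\
\textit{Key words and phrases.} Galois cohomology, period-index problem, splitting
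dimension, semiglobal fields.}

\begin{document}

\begin{abstract}
Harbater, Hartmann and Krashen bounded the index of a class in
$H^i(F,\mu_\ell^{\otimes i-1})$, and of a finite set of such classes, for a function field
$F$ in one variable over a complete discretely valued field. We give a short proof of their
theorem that uses no patching, no residue maps and no form of Gersten's conjecture. The
splitting field is obtained by adjoining a root of unity and roots of four polynomials, all
chosen on one model of $F$. For $\ell=2$ the proof also lowers the exponent in the bound
by one.
\end{abstract}

\maketitle

\section{Introduction}

The period-index problem asks how large a field extension is needed to split a Galois
cohomology class of given order. Saltman showed that a Brauer class of prime order
$\ell\ne p$ over the function field of a $p$-adic curve has index dividing $\ell^2$
(\cite{Sal97}, \cite{Sal98}). Such a field is an example of a \emph{semiglobal field}: a
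finitely generated extension $F$ of transcendence degree one of a complete discretely valued
field $K$. For any semiglobal field, Parimala and Suresh \cite[Theorem~3.6]{PS15} bounded
the degree needed to split finitely many $\ell$-torsion Brauer classes at once, in terms of
the same quantity for the residue field $k$ of $K$ and for $k(x)$. Their bound was sharpened
by Gosavi \cite{Gos}.

Harbater, Hartmann and Krashen \cite[Theorem~2.9]{HHK} proved a bound of this kind in every
cohomological degree. It concerns the stable splitting dimension $\ssd^i_\ell$, which
controls the index of one class, and the generalized stable splitting dimension
$\gssd^i_\ell$, which controls the index of a finite set of classes
(Definition~\ref{def}). In this paper we give a simpler proof of their theorem, in the
following form (Theorem~\ref{main}).

\begin{thm*}
With $F$ and $k$ as above, for every prime $\ell\ne\cha(k)$ and every $i\ge1$ we have
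$\ssd^i_\ell(F)\le\ssd^i_\ell(k)+\ssd^i_\ell(k(x))+2$. The same inequality holds with
$\gssd^i_\ell$ in place of $\ssd^i_\ell$ throughout.
\end{thm*}

In \cite{HHK} the constant is $2$ for odd $\ell$ and $3$ for $\ell=2$. The proof there first
applies \cite[Proposition~3.1]{Gos} to make the classes unramified on a regular model of an
extension of $F$. It specializes them to the closed fiber, using Sakagaito's results on
Gersten's conjecture and Gabber's affine base change theorem. It then assembles local
splitting fields by patching \'etale algebras, and concludes by the local-global principle
of \cite{HHK14}, which also rests on patching. Wang \cite[Theorem~5.9]{Wan} extended the
result to excellent henselian $K$ by the same route.

Our approach starts from an elementary statement about divisors, Proposition~\ref{two}: on
a suitable model of $F$, finitely many given rational functions are everywhere locally units
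times monomials in \emph{two} fixed functions $f$ and $g$. After adjoining $\ell$-th roots
of $f$ and $g$, a sum of symbols is therefore locally a sum of symbols of units, and it can
be specialized by reducing the entries. One further polynomial splits the classes at the
generic points of the closed fiber, and another does so at the finitely many points that
remain. The passage from local to global splitting is proved directly in
Proposition~\ref{lg}. The only substantial results that we quote are resolution of
singularities for surfaces, the norm residue theorem, and proper base change. All three are
also cited in \cite{HHK}. We apply the last one to the whole model, and this takes the place
of patching.

Much of the argument adapts earlier ideas. Choosing functions by semilocalizing along two
regular curves goes back to Saltman and Gabber; see \cite{Sal98},
\cite[Theorem~3.3]{PS15} and \cite[Section~3]{Gos}. Dijols, Parimala, Sujatha and Ure
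\cite[Section~4]{DPSU} work with the entries of symbols on a normal crossings model in the
top cohomological degree, where one function suffices. The polynomial in Lemma~\ref{poly},
and the plan of treating the generic points before the closed ones, come from \cite{PS15}.
Proposition~\ref{lg} is a henselian form of the local-global principle in
\cite[Section~3.2]{HHK14}. Its proof is a shortened version of an argument of Hu
\cite[Section~2]{Hu}, who attributes the underlying idea to S.~Saito. Hu's proof uses purity
and Gersten's conjecture; we avoid both by pushing forward from the generic point rather
than from the generic fiber, and by testing at all points of the closed fiber. To our
knowledge, Proposition~\ref{two} and the improved bound for $\ell=2$ are new.

\section{Splitting dimensions}

We fix a prime $\ell$, with $\ell$-adic valuation $v_\ell$, and an integer $i\ge1$. All
fields have characteristic different from $\ell$. The following invariants are those of
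\cite[Section~2]{HHK}.

\begin{defn}\label{def}
Let $E$ be a field. An extension of $E$ \emph{splits} a finite set
$B\subseteq H^i(E,\mu_\ell^{\otimes i-1})$ if every element of $B$ restricts to zero over
it. The \emph{index} $\ind(B)$ is the greatest common divisor of the degrees of the finite
extensions that split $B$. We write $\gssd^i_\ell(E)$ for the least $n$ such that
$\ind(B)\mid\ell^n$ whenever $E'/E$ is finite and
$B\subseteq H^i(E',\mu_\ell^{\otimes i-1})$ is finite; it is $\infty$ if there is no
such~$n$. Allowing only sets $B$ with one element defines $\ssd^i_\ell(E)$.
\end{defn}

Only the $\ell$-part of a degree matters, and it is easy to control when adjoining a root.

\begin{lem}\label{degree}
Let $E$ be a field.
\begin{enumerate}
\item[(a)] A finite set $B\subseteq H^i(E,\mu_\ell^{\otimes i-1})$ has index dividing
$\ell^n$ if and only if it is split by a finite extension $E'/E$ with
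$v_\ell[E':E]\le n$. This extension may be taken to be separable.
\item[(b)] Every nonconstant $p\in E[z]$ has a root in a finite extension $E'/E$ with
$v_\ell[E':E]\le v_\ell(\deg p)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\ell'\ne\ell$ be a prime. A Sylow pro-$\ell'$ subgroup of the absolute Galois group
of $E$ has no cohomology in positive degree with coefficients in an $\ell$-group. So $B$ is
split by its fixed field, and hence by a finite extension of degree prime to $\ell'$. Thus
$\ind(B)$ is a power of $\ell$, which gives the equivalence. We may replace $E'$ by its
maximal separable subextension, since a purely inseparable extension does not change Galois
cohomology.

(b) The degrees of the irreducible factors of $p$ add up to $\deg p$, so one of them has
valuation at most $v_\ell(\deg p)$.
\end{proof}

From now on, $\OO_K$ is an excellent henselian discrete valuation ring, for instance any
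complete one. It has fraction field $K$, uniformizer $t$, and residue field $k$ with
$\cha(k)\ne\ell$. We let $F$ be a finitely generated extension of $K$ of transcendence
degree one. The following theorem is proved in Section~\ref{proof}.

\begin{thm}\label{main}
For all $i\ge1$,
\begin{align*}
\ssd^i_\ell(F)&\le\ssd^i_\ell(k)+\ssd^i_\ell(k(x))+2,\\
\gssd^i_\ell(F)&\le\gssd^i_\ell(k)+\gssd^i_\ell(k(x))+2.
\end{align*}
\end{thm}

The case $i=1$ is immediate. A class in $H^1(E,\Z/\ell\Z)$ is split by a cyclic extension of
degree dividing $\ell$, so $\ssd^1_\ell(F)\le1$. Also $\gssd^1_\ell(k(x))=\infty$: by Kummer
theory, $k(\mu_\ell)(x)$ has $n$ independent characters of order $\ell$ for every $n$, and
these form a set of index $\ell^n$.

\section{Preliminaries on models and symbols}

A \emph{regular model} of $F$ is a regular integral scheme $\X$, flat and projective over
$\OO_K$, with function field $F$. Its closed fiber $X$ is a curve over $k$. Cohomology of
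schemes and rings is \'etale cohomology. For a unit $a$ we write $(a)$ for its Kummer class
in $H^1(-,\mu_\ell)$, and we call a cup product $(a_1)\cup\dots\cup(a_n)$ a \emph{symbol}.
We use the following three theorems.

\smallskip
\noindent\textbf{Resolution of singularities} (\cite{Lip78}, \cite[p.~193]{Lip75}).
For every finite set $A\subset F^\times$ there is a regular model on which the union of the
closed fiber and the supports of the divisors $\dv(a)$, for $a\in A$, is a strict normal
crossings divisor.

\smallskip
\noindent\textbf{The norm residue theorem} (\cite[Theorem~6.16]{Voe}).
For every field $E$ and every $n\ge1$, the group $H^n(E,\mu_\ell^{\otimes n})$ is generated
by symbols.

\smallskip
\noindent\textbf{Proper base change} (\cite[Exp.~XII, Corollaire~5.5]{SGA4}).
Let $Y$ be proper over a noetherian henselian local ring $R$, with closed fiber $Y_0$. Then
$H^n(Y,\mathcal C)\cong H^n(Y_0,\mathcal C|_{Y_0})$ for all $n$ and every sheaf $\mathcal C$
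of $\Z/\ell\Z$-modules. This includes the case $Y=\Spec R$. By the hypercohomology spectral
sequence, the same holds for bounded below complexes of such sheaves.

\smallskip
We also recall that a divisor on $\X$ has a common local equation at any finite set of
points. Indeed, the points lie in an affine open set because $\X$ is projective, and a
semilocal ring has trivial Picard group.

\begin{prop}\label{two}
For every finite set $A\subset F^\times$ there are a regular model $\X$ and elements
$f,g\in F^\times$ such that
\[A\subseteq\OO_{\X,P}^\times\cdot f^{\Z}g^{\Z}\qquad\text{for every point }P\in X.\]
\end{prop}

\begin{proof}
Take the normal crossings divisor given by resolution of singularities, and blow up each of
its crossing points once. On the resulting model $\X$, its reduced inverse image is
$D=D_1+D_2$, where $D_1$ is the strict transform and $D_2$ is the sum of the exceptional
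curves. The components of $D_1$ are pairwise disjoint, and so are those of $D_2$. Near any
point, the divisor of an element of $A$ is therefore an integral combination of $D_1$ and
$D_2$. So it suffices to find $f$ and $g$ such that, at each point of $D_j$, one of $f$,
$g$, $f/g$ is a local equation for $D_j$ ($j=1,2$).

Let $f$ be a local equation for $D$ at the generic points of $D$ and at the points of
$D_1\cap D_2$. Then $\dv(f)=D+H$, where $H$ has no component in common with $D$ and its
support $|H|$ misses $D_1\cap D_2$. A component $Z$ of $H$ is not contained in $X$, since
$X\subseteq D$ as sets. So $Z$ is proper and quasi-finite, hence finite, over $\OO_K$.
Because $\OO_K$ is henselian and $Z$ is integral, $Z$ has exactly one closed point. If $Z$
met both $D_1$ and $D_2$, this point would lie in $D_1\cap D_2$. Thus $Z$ misses one of
them, and we can write
\[\dv(f)=(D_1+H_1)+(D_2+H_2),\qquad |H_1|\cap D_1=|H_2|\cap D_2=\varnothing.\]

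Let $g$ be a local equation for $D_1+H_1$ at the points of the finite set
$\Sigma=(D_1\cap D_2)\cup(D\cap|H|)$. Then $g$ is a local equation for $D_1$ at the points
of $\Sigma\cap D_1$, and $f/g$ is one for $D_2$ at the points of $\Sigma\cap D_2$. At every
point of $D_j\smallsetminus\Sigma$, the function $f$ is a local equation for $D_j$.
\end{proof}

\section{Splitting along the closed fiber}\label{local}

In this section we fix a regular model $\X$, and we assume that $F$ contains a primitive
$\ell$-th root of unity. This root is a regular function on $\X$. It identifies each
$\mu_\ell^{\otimes m}$ with $\Z/\ell\Z$ on every $\X$-scheme, so we omit these coefficients
from the notation.

For a point $P\in X$, closed or generic, let $R_P$ be the henselization of $\OO_{\X,P}$,
with fraction field $F_P$ and residue field $\kappa(P)$. For a finite extension $L/F$ we put
$L_P=L\otimes_FF_P$. This is a finite product of fields, since $F_P/F$ is separable
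algebraic.

The first lemma splits classes at finitely many points. The construction is that of
\cite[Lemma~3.4 and Corollary~3.5]{PS15}, keeping track of the $\ell$-part of the degree.

\begin{lem}\label{poly}
Let $S$ be a finite set of points of $X$, either all closed or all generic. For each
$P\in S$, let $B_P\subseteq H^i(R_P)$ be a finite set whose image in $H^i(\kappa(P))$ has
index dividing $\ell^n$. Then there is a nonconstant $p\in F[z]$ with $v_\ell(\deg p)\le n$
such that, for each $P\in S$, the set $B_P$ vanishes over every field extension of $F_P$ in
which $p$ has a root.
\end{lem}

\begin{proof}
By Lemma~\ref{degree}(a), the image of $B_P$ is split by a field $\kappa(P)[z]/(p_P)$, where
$p_P$ is monic and irreducible and $v_\ell(\deg p_P)\le n$. Let $N$ be the least common
multiple of the degrees of the $p_P$, so that $v_\ell(N)\le n$. (If $S$ is empty, take
$p=z$.) By the Chinese Remainder Theorem, there is a monic polynomial $p$ of degree $N$ over
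the semilocal ring of $\X$ at $S$ whose reduction at each $P\in S$ is a power of $p_P$.

Let $\theta$ be a root of $p$ in a field $M\supseteq F_P$. The ring $R_P[\theta]\subseteq M$
is a domain that is finite over $R_P$, so it is a henselian local ring. Its residue field
contains $\kappa(P)$ and a root of $p_P$, and therefore splits $B_P$. By proper base change,
$B_P$ vanishes over $R_P[\theta]$, and hence over $M$.
\end{proof}

The next result shows that finitely many points are all that we need to treat.

\begin{prop}\label{lg}
Let $L/F$ be a finite extension and let $\alpha\in H^i(L)$, with $i\ge2$.
\begin{enumerate}
\item[(a)] If $\alpha$ vanishes over $L_\eta$ for each generic point $\eta$ of $X$, then it
vanishes over $L_P$ for all but finitely many $P\in X$.
\item[(b)] If $\alpha$ vanishes over $L_P$ for all $P\in X$, then $\alpha=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We first express these groups as cohomology groups on the curve $X$. For $P\in X$, let
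$X_P=\Spec(R_P/t)$ be the henselization of $X$ at $P$. If $P$ is closed, let $\wp$ run over
the finitely many height one primes of $R_P$ that contain $t$. Let $R_\wp$ be the
henselization of the discrete valuation ring $(R_P)_\wp$, let $F_\wp$ be its fraction field,
and put $L_\wp=L\otimes_FF_\wp$. Then $X_P\smallsetminus P=\coprod_\wp\Spec(R_\wp/t)$.

Let $j\colon\Spec L\to\X$ be the natural map. For an $\X$-scheme $Y$, write $\HH^n(Y)$ for
the hypercohomology of the pullback of $Rj_*(\Z/\ell\Z)$ to $Y$. Suppose that $Y$ is $\X$,
$\Spec R_P$ or $\Spec R_\wp$. Then
\[H^n(Y\times_\X\Spec L)=\HH^n(Y)=\HH^n(Y\times_\X X).\]
The first equality holds because $Rj_*$ commutes with \'etale base change, and hence with
henselization by passage to the limit (\cite[Lemma~III.1.16]{Mil}). The second is proper
base change; when $Y$ is local, both of its sides agree with $\HH^n$ of the closed point. We
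obtain identifications, compatible with the restriction maps,
\begin{equation}\label{dict}
\HH^n(X)=H^n(L),\qquad \HH^n(X_P)=H^n(L_P),\qquad
\HH^n(X_P\smallsetminus P)=\prod_\wp H^n(L_\wp).
\end{equation}

(a) View $\alpha$ as an element of $\HH^i(X)$. The scheme
$\coprod_\eta X_\eta=\coprod_\eta\Spec\OO_{X,\eta}$ is the limit of the dense affine open
subsets of $X$. So $\alpha$ vanishes on a dense open set $U\subseteq X$, and hence on $X_P$
for all $P\in U$. The complement $S=X\smallsetminus U$ is a finite set of closed points.

(b) With $S$ as in (a), the class $\alpha$ comes from a class $(\gamma_P)_{P\in S}$ in
\[\HH^i_S(X)=\bigoplus_{P\in S}\HH^i_P(X_P),\]
by the localization sequence and excision (\cite[III.1.25--1.28]{Mil}). By \eqref{dict}, the
localization sequence for $P\in X_P$ reads
\[H^{i-1}(L_P)\xrightarrow{\ \rho\ }\prod_\wp H^{i-1}(L_\wp)\longrightarrow
\HH^i_P(X_P)\longrightarrow H^i(L_P).\]
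The last map sends $\gamma_P$ to $\alpha_{L_P}=0$. So it suffices to show that $\rho$ is
surjective, for then every $\gamma_P$ is zero.

By weak approximation, $F_P$ is dense in $\prod_\wp F_\wp$. Choosing a basis of $L/F$, we
see that $L_P$ is dense in $M=\prod_\wp L_\wp$. Now $M$ is a finite product of henselian
discretely valued fields of residue characteristic different from $\ell$. By Hensel's Lemma
$(M^\times)^\ell$ is open in $M$, and so $L_P^\times\to M^\times/(M^\times)^\ell$ is
surjective. Hence every symbol with entries in $M^\times$ lifts to $L_P$. Since $i-1\ge1$,
these symbols generate $H^{i-1}(M)$: apply the norm residue theorem to one factor of $M$ at
a time, and take the entries to be $1$ in the other factors. Thus $\rho$ is surjective.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $i\ge2$. Let $s$ denote either $\ssd^i_\ell$ or $\gssd^i_\ell$, and put
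$d=s(k)$ and $\delta=s(k(x))$. We may assume that both are finite. Let
$B\subseteq H^i(F,\mu_\ell^{\otimes i-1})$ be a finite set, with just one element if
$s=\ssd^i_\ell$. We will split $B$ by a finite extension $L/F$ with
$v_\ell[L:F]\le d+\delta+2$. This suffices by Lemma~\ref{degree}(a), because every finite
extension of $F$ satisfies the same hypotheses as $F$, with the same $K$. Since
$[F(\mu_\ell):F]$ is prime to $\ell$, we may assume that $\mu_\ell\subset F$ and use the
notation of Section~\ref{local}.

\smallskip
\emph{Step 1: Symbols of units.}
Write each $\alpha\in B$ as a sum of symbols, and let $A$ be the set of all their entries.
Choose $\X$, $f$ and $g$ as in Proposition~\ref{two}, and put
$F'=F(\sqrt[\ell]{f},\sqrt[\ell]{g})$. Then $[F':F]$ divides $\ell^2$. Given $P\in X$, write
each entry as a unit at $P$ times a monomial in $f$ and $g$, and delete the monomial. This
turns $\alpha$ into a sum of symbols of units $\alpha_P\in H^i(R_P)$. The deleted monomials
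are $\ell$-th powers in $F'$, so
\begin{equation}\label{agree}
\text{$\alpha$ and $\alpha_P$ agree over every field containing $F'$ and $F_P$.}
\end{equation}
Put $B_P=\{\alpha_P\mid\alpha\in B\}$. This set has one element if $B$ does.

\smallskip
\emph{Step 2: The generic points.}
If $\eta$ is a generic point of $X$, then $\kappa(\eta)$ is a finite extension of a copy of
$k(x)$. So the image of $B_\eta$ in $H^i(\kappa(\eta))$ has index dividing $\ell^\delta$.
Let $p$ be the polynomial given by Lemma~\ref{poly} for the set of generic points. By
Lemma~\ref{degree}(b), $p$ has a root in an extension $E/F'$ with $v_\ell[E:F']\le\delta$.
Each factor of $E_\eta$ is a field containing $F'$, $F_\eta$ and a root of $p$. Hence $B$
vanishes over $E_\eta$, by \eqref{agree} and the choice of $p$. By Proposition~\ref{lg}(a),
$B$ vanishes over $E_P$ for all $P$ outside a finite set $S$ of closed points of~$X$.

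\smallskip
\emph{Step 3: The remaining points.}
If $P\in S$, then $\kappa(P)$ is a finite extension of $k$. So the image of $B_P$ in
$H^i(\kappa(P))$ has index dividing $\ell^d$. Let $q$ be the polynomial given by
Lemma~\ref{poly} for $S$. It has a root in an extension $L/E$ with $v_\ell[L:E]\le d$. As in
Step~2, $B$ vanishes over $L_P$ for $P\in S$. It also vanishes over $L_P$ for $P\notin S$,
since $E_P\subseteq L_P$. By Proposition~\ref{lg}(b), $L$ splits $B$. Finally,
\[v_\ell[L:F]=v_\ell[L:E]+v_\ell[E:F']+v_\ell[F':F]\le d+\delta+2.\qedhere\]
\end{proof}

\section{Consequences for fields of higher rank}

The saving at $\ell=2$ accumulates when the theorem is iterated. For odd $\ell$ the
following bound is \cite[Theorem~6.3]{HHK}, and we deduce it in the same way. For $\ell=2$
it is smaller by $r$ than the bound given there.

\begin{cor}
Let $k=k_0,k_1,\dots,k_r$ be fields such that each $k_j$ with $j\ge1$ is complete and
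discretely valued with residue field $k_{j-1}$. Let $s$ denote $\ssd^i_\ell$ or
$\gssd^i_\ell$, and put $d=s(k)$ and $\delta=s(k(x))$. Then every finite extension $F$ of
$k_r(x)$ satisfies
\[s(F)\le\delta+\frac r2\,(r+2d+3).\]
\end{cor}

\begin{proof}
We have $s(k_j)\le s(k_{j-1})+1$. Indeed, given classes over a finite extension of $k_j$,
adjoin $\mu_\ell$ and then an $\ell$-th root of a uniformizer. The classes become sums of
symbols of units, and these are split by the unramified extension that lifts a separable
splitting field of their reductions. Thus $s(k_{j-1})\le d+j-1$, and Theorem~\ref{main}
gives $s(k_j(x))\le s(k_{j-1}(x))+d+j+1$. Combining these inequalities for $j=1,\dots,r$
with $s(F)\le s(k_r(x))$ proves the claim.
\end{proof}

For example, let $k$ be the function field of a complex curve and let $i=3$. Then
$d=\delta=0$, since $k$ and $k(x)$ have cohomological dimension at most two. So
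$\gssd^3_2(F)\le2$ for every function field $F$ in one variable over $k((t))$, where
\cite[Proposition~8.1]{HHK} gives the bound~$3$.

\end{document}
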